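\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THE}{Theorem}
\newtheorem*{DEF}{Definition}
\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\newtheorem{COR}{Corollary}
\theoremstyle{remark}
\newtheorem{REM}{Remark}

\def\a{\alpha}
\def\hr{\hat{\rho}}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\TT{{\bf T}}
\def\ee{{\bf e}}
\def\esp{{\mathbb E}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\slaw{\stackrel{d}{\simeq}}

\begin{document}

\title[Closed forms for homogeneous stable functionals]{On closed forms for the law of homogeneous stable functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
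Let $\cA$ be the integral of the $q$-th power of a strictly $\a$-stable process up to its first passage below zero, with $q>-\a$. We find all the parameters for which the density of $\cA$ can be obtained, through algebraic differential equations, from elementary scale mixtures of its one-sided counterpart. The answer is an arithmetic condition. For the first passage time and the supremum, it says that the Cauchy processes and Doney's classes are the only cases. In particular, the density of the supremum solves an algebraic differential equation if and only if $\a=1$, or $\a$ is rational and the process is in a Doney class. The proof combines a factorization by infinite Beta products, Faddeev's quantum dilogarithm, and the Stokes phenomenon.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L$ be a strictly stable L\'evy process with index $\a\in(0,2]$ and $L_0=1$. Set $\rho={\mathbb P}[L_1>1]$ and $\hr=1-\rho$. We exclude subordinators and deterministic processes, and we consider
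$$T=\inf\{t>0,\ L_t<0\},\qquad \cA=\cA(\a,\rho,q)=\int_0^T L_s^q\,ds,\qquad q>-\a .$$
The time scale of $L$ plays no role, and $X\slaw Y$ will mean that $X$ is distributed as a positive multiple of $Y$. The most studied case is $q=0$, where $\cA=T$. By scaling, the supremum $S=\sup_{t\le1}(L_t-1)$ satisfies $S^{-\a}\slaw\cA(\a,\hr,0)$ whenever $\rho>0$.

The search for an explicit law of $S$ started with Darling \cite{Da}, who wrote its density in the symmetric Cauchy case with elementary functions and one quadrature. The spectrally one-sided cases were treated by Bingham \cite{Bi} and by Bernyk, Dalang and Peskir \cite{BDP}. Doney \cite{Do} discovered that the Wiener-Hopf factors are finite products as soon as
\begin{equation}\label{Doney}
\rho+k=l/\a\qquad\mbox{for some }k,l\in\ZZ ,
\end{equation}
and $L$ is then said to belong to a {\em Doney class}. For general parameters, Kuznetsov \cite{K1} computed the Mellin transform of $S$ with the double Gamma function. The density is known through double series \cite{HK,K2} and through definite integrals \cite{GJ,KK}. Building on \cite{KP}, Letemplier and Simon \cite{LS} represented every $\cA(\a,\rho,q)$ as a quotient of infinite Beta products, and they collected a number of cases where this quotient simplifies.

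All these works give sufficient conditions for a simpler formula. The purpose of this paper is to prove a converse. There is some reason to expect more explicit cases than are known. For every rational $\a$ and {\em every} $\rho$, the density of $L_1$ solves a linear differential equation \cite{Z}, and the Wiener-Hopf factors have a closed form involving the Clausen function \cite[Theorem 2]{K1}. We will see that nothing of this kind holds for the supremum itself.

We need a precise and generous notion of closed form. A function is {\em differentially algebraic} over a field of functions if it satisfies a non-trivial polynomial equation $P(y,y',\ldots,y^{(N)})=0$ with coefficients in that field. When no field is mentioned, it is $\CC(t)$ or, equivalently, $\CC$. For $\a\neq1$, let $f_0$ be the density of
$$\cA_0=\cA\big(\a,(1-1/\a)_+,q\big).$$
This is the functional of the spectrally positive process if $\a>1$, and of the decreasing process if $\a<1$.

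\begin{DEF}
A {\em weight} is a finite product
$$r(u)=u^{a}\prod_j(1-c_ju^{b_j})^{n_j},\qquad a,b_j>0,\ c_j\in\CC,\ n_j\in\ZZ,$$
such that $\int_0^\infty|r(u)|\,du/u<\infty$. The associated {\em elementary mixture} is
$$t\mapsto\int_0^\infty f_0(tu)\,r(u)\,du$$
if $\a\neq1$, and $r$ itself if $\a=1$. Let $\FF$ be the field generated over $\CC(t)$ by all elementary mixtures and their derivatives. An analytic function on $(0,\infty)$ is {\em reducible} if it is differentially algebraic over $\FF$.
\end{DEF}

Elementary, hypergeometric, Meijer, polylogarithmic, elliptic and Painlev\'e functions are differentially algebraic. Reducibility is preserved by algebraic operations, differentiation, indefinite integration, and substitution into any of these functions. Hence a function which is not reducible admits no finite formula made of such ingredients.

Introduce the two parameters
$$p=\a+q\qquad\mbox{and}\qquad\kappa=\min(\a\rho,\,1-\a\hr)\in[0,1).$$
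One has $\kappa=0$ exactly in the two one-sided cases defining $\cA_0$. Here is our main result.

\begin{THE}
Assume $\kappa>0$ and $q>-\a$.

\smallskip
{\em (a)} If $\a\neq1$, the density of $\cA$ is reducible if and only if $\kappa\in\ZZ+p\ZZ$. In this case it is a multiple of a single elementary mixture.

\smallskip
{\em (b)} If $\a=1$, the density of $\cA$ is reducible if and only if $\kappa\in\ZZ+p\ZZ$ or $p$ is rational. In these cases it is differentially algebraic.
\end{THE}

When $q$ is an integer, the condition $\kappa\in\ZZ+p\ZZ$ is precisely (\ref{Doney}). Thus, for $\a\ne1$, Doney's classes are characterized by the reducibility of the first passage time, or of the area, or of the quadratic functional. Observe also that for a given process with $\a\neq1$ and $\kappa>0$, the condition holds for countably many $q$ only.

The proof goes as follows. From \cite{LS} we deduce that $\cA$ is the product of $\cA_0$ and of a random variable whose density is a ratio of two quantum dilogarithms. When the contour of the resulting integral crosses a pole of this ratio, the density of $\cA$ changes by an exponentially small term. Any differential relation survives the crossing, so that this term must solve the linearized relation. If $\kappa\notin\ZZ+p\ZZ$ there are too many such terms: the poles become arbitrarily dense when $p$ is irrational, and their orders are unbounded when $p$ is rational.

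The principle that Stokes jumps solve the linearized equation goes back to \'Ecalle, see \cite{Sa}. It was recently used in \cite{Pa} to derive differential transcendence from the presence of infinitely many exponential rates. Here the equations have transcendental coefficients with jumps of their own, the formal expansions may contain small divisors, and the number of rates may be finite. We therefore give a direct argument, which needs no Diophantine assumption. Classifications of the same spirit are known for walks in the quarter plane \cite{DHRS} and for reflected Brownian motion in a wedge \cite{BEFHR}. They concern generating functions and Laplace transforms, whereas we deal with the density itself.

Our first corollary says that outside the known cases there is no analogue of the reflection principle, even in a very weak sense.

\begin{COR}\label{Refl}
Assume that $\a\neq1$ and that $L$ is in no Doney class. Let $h$ run over the densities of the marginals of the strictly $\a$-stable processes started at zero with jumps of both signs, and over the densities of the suprema of those which are in a Doney class. Then the density of $S$ is not differentially algebraic over the field generated on $(0,\infty)$ by all the functions $x\mapsto h(cx)$, $c>0$, and their derivatives.
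\end{COR}

The second one is a complete classification with no auxiliary field. It covers the one-sided cases too.

\begin{COR}\label{Class}
The density of $T$ is differentially algebraic if and only if
\begin{itemize}
\item[(i)] $\a=1$, or
\item[(ii)] $\a=m/n$ in lowest terms and $m\rho$ is an integer.
\end{itemize}
In case {\em (ii)} it solves a linear differential equation with polynomial coefficients. If $\rho>0$, the same criterion holds for the density of $S$.
\end{COR}

For symmetric processes, the criterion reads: $\a=1$, or $\a$ is rational with an even numerator. So the density of $T$ solves a linear equation for $\a=2/3$ and $\a=4/3$, and no algebraic differential equation at all for $\a=1/2$ and $\a=3/2$.

\section{Proof of the Theorem}

Throughout, products and quotients of random variables are independent, $\NN=\{0,1,\ldots\}$ and $\delta=1/p$. Strips are horizontal unless otherwise stated, and $B,C$ denote non-zero constants which may change from line to line.

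\subsection{Preliminary facts on infinite Beta products}

For $a,b,c>0$, let $\TT(a,b,c)$ be the product over $n\in\NN$ of Beta variables with parameters $(a+nb,c)$, each divided by its mean, and set $\TT(a,b,0)=1$. We use the following results of \cite{LS}, to be found in the main theorem and in Section 2.1 therein. First,
\begin{equation}\label{LS}
\cA\ \slaw\ \frac{\TT(1,\delta,(1-\a\hr)\delta)}{\TT(\a\hr\delta,\delta,\a\rho\delta)}
\end{equation}
and
\begin{equation}\label{Mul}
\TT(a,b,c)\times\TT(a+c,b,c')\ \slaw\ \TT(a,b,c+c').
\end{equation}
Second, let $R(s)=G(s+c,b)/G(s,b)$, where $G$ is the double Gamma function. This function is analytic and zero-free for $\re s>0$, and
\begin{equation}\label{FE}
R(s+1)=\frac{\Gamma((s+c)/b)}{\Gamma(s/b)}\,R(s).
\end{equation}
For $\re s>-a$ one has, with positive constants $B$ and $B'$,
\begin{equation}\label{Mel}
\esp[\TT(a,b,c)^s]=B^s\,\frac{R(a+s)}{R(a)}=B'^s\exp\int_0^\infty(e^{-sx}-1+sx)\,m_a(x)\frac{dx}{x},
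\end{equation}
where
$$m_a(x)=\frac{e^{-ax}(1-e^{-cx})}{(1-e^{-x})(1-e^{-bx})}\cdot$$

\begin{LEM}\label{Kernel}
Set $\sigma=c/b$, $\gamma=1/\sigma$ and $\ell=\pi\sigma/2$.

{\em (a)} When $\re s$ stays in a compact subset of $(0,\infty)$,
$$\log|R(s)|=-\ell\,|\im s|+O(\log(2+|\im s|)).$$

{\em (b)} Some translate of $\log\TT(a,b,c)$ has a density $k$ which is analytic for $|\im z|<2\ell$ and satisfies, for some $\mu\in\RR$,
\begin{equation}\label{Asy}
k(z)=C\exp(\mu z-e^{\gamma z})\big(1+O(e^{-\gamma\re z})\big),\qquad\re z\to+\infty,
\end{equation}
in closed substrips. In closed substrips of $|\im z|<\ell$, it decays exponentially at both ends.
\end{LEM}

\begin{proof}
Choose $a_0$ so large that $\nu=1/2+\sigma(a_0-(1+b-c)/2)>0$. By Malmsten's formula, $\Gamma(\nu+\sigma s)/\Gamma(\nu)$ has the form of the right-hand side of (\ref{Mel}), with $m_*(x)=e^{-\nu\gamma x}/(1-e^{-\gamma x})$ in place of $m_a(x)$. Both $m_{a_0}$ and $m_*$ equal $\sigma/x+1/2-\nu+O(x)$ at zero. So $h(x)=(m_{a_0}(x)-m_*(x))/x$ is analytic for $\re x>0$, bounded in closed subsectors and integrable on $(0,\infty)$, and
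\begin{equation}\label{Stir}
R(a_0+s)=CB^s\,\Gamma(\nu+\sigma s)\exp\int_0^\infty e^{-sx}h(x)\,dx,\qquad\re s\ge0 .
\end{equation}
Part (a) follows from Stirling's formula and (\ref{FE}). The last assertion of (b) follows by inverting (\ref{Mel}) on the lines $\re s=\pm a/2$.

The exponential in (\ref{Stir}) equals $1+\int_0^\infty e^{-sx}H(x)dx$, where $H=\sum_{n\ge1}h^{*n}/n!$ is analytic for $\re x>0$ and is $O(e^{C\sqrt{|x|}})$ in closed subsectors. Moreover $\sigma\Gamma(\nu+\sigma s)=\int_\RR e^{sz}k_1(z)dz$ with $k_1(z)=\exp(\nu\gamma z-e^{\gamma z})$. Hence, after a translation,
\begin{align*}
k(z)&=Ce^{(a-a_0)z}\Big(k_1(z)+\int_0^\infty H(x)k_1(z+x)\,dx\Big)\\
&=C\exp(\mu z-e^{\gamma z})\Big(1+\int_0^\infty e^{-\zeta e^{\gamma z}}H_1(\zeta)\,d\zeta\Big),
\end{align*}
where $H_1(\zeta)=\sigma(1+\zeta)^{\nu-1}H(\sigma\log(1+\zeta))$. Since $|\arg\log(1+\zeta)|\le|\arg\zeta|$, the function $H_1$ is analytic for $\re\zeta>0$ and polynomially bounded in closed subsectors. Rotating the ray of integration gives the continuation to $|\im\gamma z|<\pi$, and (\ref{Asy}).
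\end{proof}

\subsection{A factorization by the quantum dilogarithm}

Fix $0<\eta<\min(1,\delta)$. Up to normalization, Faddeev's quantum dilogarithm \cite{FKV} is
$$\ee(w)=\exp\Big(\frac14\int_{\eta+\ii\RR}\frac{e^{sw}\,ds}{s\,\sin(\pi s)\sin(\pi ps)}\Big),\qquad|\im w|<\pi(1+p).$$
The formula $\log(1+e^w)=\frac1{2\ii}\int_{\eta+\ii\RR}e^{sw}ds/(s\sin\pi s)$ gives
\begin{equation}\label{Shift}
\ee(w+\ii\pi p)=\frac{\ee(w-\ii\pi p)}{1+e^w},\qquad\ee(w+\ii\pi)=\frac{\ee(w-\ii\pi)}{1+e^{\delta w}}\cdot
\end{equation}
Thus $\ee$ is meromorphic on $\CC$. Its poles are the points $\ii\pi(1+p)+2\pi\ii\lambda$ with $\lambda\in\NN+p\NN$, its zeros are their opposites, and the multiplicities are
$${\sf n}(\lambda)=\#\{(j,l)\in\NN^2,\ j+lp=\lambda\}.$$
Put $d=1+p-\kappa$ and $g(w)=\ee(w+\ii\pi d)/\ee(w-\ii\pi d)$, so that
\begin{equation}\label{logg}
\log g(w)=\frac{\ii}{2}\int_{\eta+\ii\RR}\frac{\sin(\pi ds)\,e^{sw}}{s\,\sin(\pi s)\sin(\pi ps)}\,ds,\qquad|\im w|<\pi\kappa .
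\end{equation}
By the definition of $\ee$ and (\ref{Shift}), $g(w)\to1$ as $\re w\to-\infty$, uniformly in every strip. Moving the line in (\ref{logg}) across $s=0$ gives $g(w)=e^{-d\delta w}g(-w)$. Before cancellations, the poles of $g$ are at $\pm\ii(\pi\kappa+2\pi\lambda)$ and its zeros are at $\pm\ii(\pi(2+2p-\kappa)+2\pi\lambda)$, with multiplicity ${\sf n}(\lambda)$. In particular, $\ii\pi\kappa$ is always a simple pole, and
\begin{equation}\label{Poles}
\kappa\notin\ZZ+p\ZZ\ \Longrightarrow\ \ii(\pi\kappa+2\pi\lambda)\mbox{ is a pole of order }{\sf n}(\lambda)\mbox{ for all }\lambda\in\NN+p\NN .
\end{equation}

\begin{PROP}\label{Core}
For $0<x<d\delta$, let
$$\cC_x=\frac{\TT(x,\delta,\kappa\delta)}{\TT(d\delta-x,\delta,\kappa\delta)}\cdot$$
Some translate of $\log\cC_x$ has density $Ce^{xw}g(w)$.
\end{PROP}

\begin{proof}
Take $(b,c)=(\delta,\kappa\delta)$ in the definition of $R$. By (\ref{Mel}), it is enough to show that $I(s)=\int_\RR e^{sw}g(w)dw$ is proportional to $R(s)R(d\delta-s)$ for $0<\re s<d\delta$. Notice that $d\delta>1$.

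The function $U(w)=(1-e^{w-\ii\pi\kappa})g(w)$ has no pole for $0\le\im w\le2\pi p$, and (\ref{Shift}) gives $U(w+2\pi\ii p)=(1-e^{w+\ii\pi\kappa})g(w)$. For $0<\re s<d\delta-1$, Cauchy's theorem yields
$$I(s)-e^{-\ii\pi\kappa}I(s+1)=e^{2\pi\ii ps}\big(I(s)-e^{\ii\pi\kappa}I(s+1)\big),$$
that is $I(s+1)\sin\pi(ps+\kappa)=I(s)\sin\pi ps$. By (\ref{FE}) and the reflection formula, $R(s)R(d\delta-s)$ satisfies the same equation. The ratio of the two functions therefore extends to an entire function with period one. Since $g$ is analytic for $|\im w|<\pi\kappa$, we have $I(s)=O(e^{-(\pi\kappa-\eps)|\im s|})$ for all $\eps>0$. By Lemma \ref{Kernel} (a) the ratio is $O(e^{2\eps|\im s|})$, hence constant.
\end{proof}

Set now $\sigma=|\a-1|$. Splitting the denominator of (\ref{LS}) with (\ref{Mul}) if $\a\ge1$, and its numerator if $\a<1$, we get
\begin{equation}\label{Fact}
\cA^{-1}\ \slaw\ \frac{\TT(\delta,\delta,\sigma\delta)}{\cC_1}\quad(\a\ge1),\qquad\cA\ \slaw\ \frac{\TT(1,\delta,\sigma\delta)}{\cC_{\a\hr\delta}}\quad(\a<1).
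\end{equation}
By (\ref{LS}) again, the numerators are distributed as multiples of $\cA_0^{-1}$ for $\a>1$, and of $\cA_0$ for $\a<1$.

\begin{REM}
Proposition \ref{Core} is a form of the hyperbolic Beta integral of \cite{FKV}. For $q=0$ and $\a>1$, the factorization (\ref{Fact}) is due to Graczyk and Jakubowski \cite{GJ}. See also \cite{LS}, and \cite{KK} for the expression by the double sine function.
\end{REM}

If $\kappa\in\ZZ+p\ZZ$, then $d\in\ZZ+p\ZZ$, and (\ref{Shift}) shows that $g(w)$ is a finite product of factors $(1-ce^w)^{\pm1}$ and $(1-ce^{\delta w})^{\pm1}$. So $u^xg(\log u)$ is a weight. Up to constant factors, weights are preserved by $u\mapsto cu^{\pm1}$ for $c>0$. Hence (\ref{Fact}) proves the Theorem in this case, and {\em in the remainder of this section we assume $\kappa\notin\ZZ+p\ZZ$.}

We will need one more formula when $p=m/m'$ is rational, written in lowest terms. The poles of the integrand in (\ref{logg}) are then at most double and lie in $m^{-1}\ZZ$, and $\sin(\pi s)\sin(\pi ps)$ is periodic. For $w<0$ we can push the line to the right, and we find
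\begin{equation}\label{Series}
\log g(w)=\sum_{j\ge1}(a_j+b_jw)\,e^{jw/m}
\end{equation}
with bounded sequences $a_j$ and $b_j$. This extends analytically to $\re w<0$.

\subsection{Moving the line of integration}\label{Move}

In this paragraph $k$ is any density as in Lemma \ref{Kernel} (b). A function on a horizontal line is called {\em negligible} if it is $O(\exp(-e^{\gamma'\re z}))$ as $\re z\to+\infty$, for every $\gamma'<\gamma$. The first lemma is Watson's classical uniqueness theorem.

\begin{LEM}\label{Watson}
Let $H$ be analytic and $O(e^{M\re z})$ in a right half-strip of width larger than $2\ell$. If $H$ is negligible on an interior line, then $H\equiv0$.
\end{LEM}

\begin{proof}
We may assume that $|H|\le1$, that $H$ is continuous up to the boundary and that the strip is centered. Let $\pi/\gamma''$ be its width, so that $\gamma''<\gamma$. In the variable $\zeta=e^{\gamma''z}$ the domain is $\{\re\zeta>0,|\zeta|>r_0\}$, and for every $\tau>0$ the function $He^{\tau\zeta}$ is bounded on an interior ray. By the Phragm\'en-Lindel\"of theorem on each side of this ray, it is bounded everywhere. It is then bounded by its supremum on the boundary, which is at most $e^{\tau r_0}$. Let $\tau\to\infty$.
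\end{proof}

Call a meromorphic function $\varphi$ on $\CC$ {\em admissible} if it has no real pole and if, in every strip, it has finitely many poles and decays exponentially at both ends. Examples are $e^{xw}g(w)$ for $0<x<d\delta$, and $r(e^w)$ for a weight $r$.

Let $\Phi=(\varphi^0,\ldots,\varphi^M)$ be a family of admissible functions. A {\em gap} is a component of the real line deprived of the imaginary parts of their poles. For $\varphi$ in the family and a gap $J$, set
$$\varphi_J(z)=\int_{\RR+\ii\theta}k(z+w)\,\varphi(w)\,dw,\qquad\theta\in J,\quad|\im z+\theta|<\ell .$$
By Cauchy's theorem, this does not depend on $\theta$. It defines an analytic function on the union $\Sigma_J$ of these strips, bounded with all its derivatives in closed substrips of finite width. The important point is that {\em the width of $\Sigma_J$ exceeds $2\ell$}. We write $\Phi_J=(\varphi^0_J,\ldots,\varphi^M_J)$.

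When the line of integration moves down across a pole $\omega$ of order $n$, the function $\varphi_J$ increases by the {\em jump}
$$E(z)=2\pi\ii\operatorname{Res}_{w=\omega}k(z+w)\varphi(w)=\sum_{j<n}c_j\,k^{(j)}(z+\omega),\qquad c_{n-1}\neq0 .$$
By (\ref{Asy}) and Cauchy's estimates,
\begin{equation}\label{Jump}
E(z)=C\exp\big((\mu+(n-1)\gamma)z-e^{\gamma(z+\omega)}\big)\big(1+O(e^{-\gamma\re z})\big)
\end{equation}
as $\re z\to+\infty$ in closed substrips of $|\im(z+\omega)|<2\ell$, and the error term keeps its size under differentiation. In particular,
\begin{equation}\label{Der}
E^{(j)}(z)/E(z)\sim(-\gamma e^{\gamma(z+\omega)})^j,
\end{equation}
and $E$ is negligible with its derivatives on every line where $|\im(z+\omega)|<\ell$.

In what follows, $P$ and $Q$ denote polynomials with constant coefficients in $M+1$ functions and finitely many of their derivatives.

\begin{LEM}\label{Transfer}
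The ideal $\cI=\{P,\ P(\Phi_J)\equiv0\}$ does not depend on the gap $J$.
\end{LEM}

\begin{proof}
Let $J$ and $J'$ be adjacent gaps with common endpoint $\theta$. On the line $\im z=-\theta$, the difference $\Phi_J-\Phi_{J'}$ is negligible with its derivatives. If $P(\Phi_J)\equiv0$, then $P(\Phi_{J'})$ is negligible there, and it vanishes by Lemma \ref{Watson}. Any two gaps are separated by finitely many others.
\end{proof}

Suppose that $\varphi^0_J$ is differentially algebraic over the field generated by $\varphi^1_J,\ldots,\varphi^M_J$ and their derivatives. Then some $P\in\cI$, viewed as a polynomial in the variables $y_0,\ldots,y_N$ which stand for the derivatives of $\varphi^0_J$, has a coefficient outside $\cI$. Discard the coefficients lying in $\cI$, choose such a $P$ of minimal total degree in the $y_j$, and set $P_j=\partial P/\partial y_j$. This degree is positive, and minimality gives
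\begin{equation}\label{Min}
P\in\cI,\qquad P_j\notin\cI\ \mbox{ for some }j\le N .
\end{equation}

The last lemma deals with asymptotic expansions. Say that an admissible $\varphi$ is {\em regular} if, in every strip and for $\re w$ close enough to $-\infty$,
$$\varphi(w)=\sum_\lambda\varphi_\lambda(w)e^{\lambda w}.$$
Here $\lambda$ runs over a finitely generated additive semigroup of $(0,\infty)$, and the $\varphi_\lambda$ are polynomials such that
$$|\varphi_\lambda(w)|\le c_\lambda(A+A|w|)^{A\lambda}\quad\mbox{on }\CC,\qquad A\ge1,\quad\sum_\lambda c_\lambda<\infty .$$
For a weight $r$, the function $r(e^w)$ is regular. When $p$ is rational, $e^{xw}g(w)$ is regular too. Indeed, by (\ref{Series}) and Cauchy's estimate on a circle of radius $1/(2+2|w|)$, the coefficient of $e^{jw/m}$ in $g(w)$ is bounded by $C(2+2|w|)^j$.

\begin{LEM}\label{Formal}
Assume that all the $\varphi^i$ are regular. For every $Q$ there is an asymptotic expansion
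$$Q(\Phi_J)(z)\sim\sum_{\lambda\ge0}q_\lambda(z)e^{-\lambda z},\qquad\re z\to+\infty,$$
on the horizontal lines of $\Sigma_J$. The exponents form a locally finite set, and the $q_\lambda$ are polynomials which do not depend on $J$. If they all vanish, then $Q\in\cI$.
\end{LEM}

\begin{proof}
For $\varphi$ in the family and $j\in\NN$, put
$$u_\lambda(z)=e^{-\lambda z}\int_\RR k^{(j)}(v)\,\varphi_\lambda(v-z)\,e^{\lambda v}dv .$$
This is $e^{-\lambda z}$ times a polynomial, and $\RR$ can be replaced by any line with $|\im v|<\ell$. If $t>0$ is not an exponent, then $\varphi(w)-\sum_{\lambda<t}\varphi_\lambda(w)e^{\lambda w}=O(e^{t\re w})$ on $\RR+\ii\theta$. Integrating, we get $\varphi_J^{(j)}\sim\sum u_\lambda$, and the first assertion follows by multiplication.

For the second one, let $J$ be the gap containing $0$. Take $z$ real and large, $\eps\in(0,1/4)$ and $t=e^{\gamma(1-2\eps)z}$. We claim that
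\begin{equation}\label{Gevrey}
|u_\lambda(z)|\le Cc_\lambda e^{-\lambda}\quad(\lambda\le t),\qquad\Big|\varphi_J^{(j)}(z)-\sum_{\lambda\le t}u_\lambda(z)\Big|\le Ce^{-t}.
\end{equation}
Write $w=v-z$ and split all the integrals at $w=-\eps z$. For $w\le-\eps z$, the series represents $\varphi$ and $|\varphi_\lambda(w)e^{\lambda w}|\le c_\lambda e^{-\lambda}$. For $w>-\eps z$ and $\lambda\le t$, we have
$$|\varphi_\lambda(w)e^{\lambda w}|\le c_\lambda e^{2tv},\qquad t\le e^{\gamma(1-\eps)v},\qquad|k^{(j)}(v)|\le\exp(-e^{\gamma v}/2).$$
The integral of $|k^{(j)}(v)|e^{2tv}$ over this range is therefore at most $e^{-t}$. Since $k^{(j)}$ is integrable and $\varphi$ is bounded on $\RR$, this proves (\ref{Gevrey}).

Insert (\ref{Gevrey}) into $Q$. The products of $u_\lambda$'s whose total exponent exceeds $t$ contribute $O(e^{-t})$ altogether, so that
$$Q(\Phi_J)(z)=\sum_{\lambda\le t}q_\lambda(z)e^{-\lambda z}+O(e^{-t}).$$
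If all the $q_\lambda$ vanish, then $Q(\Phi_J)$ is negligible because $\eps$ is arbitrary, and Lemma \ref{Watson} applies.
\end{proof}

\subsection{The case $\a\neq1$}

Let $k$ be associated with the numerator in (\ref{Fact}), so that $\gamma=1/|\a-1|$. Let $f$ be the density of $\cA$. Make the change of variable $t=ce^{\pm z}$, with the sign of $1-\a$ and a suitable $c>0$, and let $J$ be the gap containing $0$. By Proposition \ref{Core}, $tf(t)$ becomes $\varphi^0_J(z)$ with $\varphi^0(w)=Ce^{xw}g(w)$. Likewise, $t$ times an elementary mixture becomes $\varphi_J(z)$ with $\varphi(w)=Cr(e^w)$ for some weight $r$.

Suppose that $f$ is reducible. Only finitely many mixtures are involved, and the function $t$ is differentially algebraic. So (\ref{Min}) holds for a family $\Phi=(\varphi^0,\ldots,\varphi^M)$ in which $\varphi^1,\ldots,\varphi^M$ come from weights. The poles of these $M$ functions have bounded orders and lie in finitely many vertical arithmetic progressions. We look for a contradiction.

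\subsubsection{The case where $p$ is irrational}

By (\ref{Poles}), $\varphi^0$ has at least $c\theta^2$ distinct poles on the segment $[0,\ii\theta]$ for large $\theta$. On the other hand, $\varphi^1,\ldots,\varphi^M$ have a bounded number of poles in each strip of width $\ell/2$. Hence we can find
$$\theta_0<\theta_1<\cdots<\theta_N\le\theta_0+\ell/2$$
such that $\ii\theta_i$ is a pole of $\varphi^0$, and no other function of the family has a pole with imaginary part $\theta_i$. Let $E_i$ be the corresponding jump, and let $J$ be a gap adjacent to $\theta_0$.

We work on the line $\im z=-\theta_0$. It lies in $\Sigma_{J'}$ for every gap $J'$ adjacent to some $\theta_i$, and $\Phi_{J'}-\Phi_J$ is negligible on it, with its derivatives. By Lemma \ref{Transfer}, the relation $P=0$ holds on both sides of $\theta_i$, where only the first component jumps. Subtracting, we get
$$\sum_{j=0}^N\big(P_j(\Phi_J)+\eps_{ij}\big)\,E_i^{(j)}=0,\qquad i=0,\ldots,N,$$
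with negligible $\eps_{ij}$. Dividing by $E_i$ and using (\ref{Der}), we see that the $N+1$ sums
$$\sum_{j=0}^N\big(e^{\ii j\gamma\theta_i}+o(1)\big)(-\gamma e^{\gamma z})^j\,P_j(\Phi_J)(z)$$
are negligible. The numbers $e^{\ii\gamma\theta_i}$ are distinct since $\gamma\ell/2=\pi/4$, so their Vandermonde matrix is invertible. Thus every $P_j(\Phi_J)$ is negligible, and it vanishes by Lemma \ref{Watson}. This contradicts (\ref{Min}). \qed

\subsubsection{The case where $p$ is rational}

Write $p=m/m'$ in lowest terms and set $\theta_h=\pi\kappa+2\pi mh$ for $h\in\NN$. Since ${\sf n}(mh)=h+1$, the pole of $\varphi^0$ at $\ii\theta_h$ has order $h+1$. By (\ref{Jump}), its jump is
\begin{equation}\label{Eh}
E_h(z)=Ce^{\beta_hz-X}\big(1+O(e^{-\gamma\re z})\big),
\end{equation}
where $\beta_h=\mu+h\gamma$, $X=\xi_he^{\gamma z}$ and $\xi_h=e^{\ii\gamma\theta_h}$. Let $J$ be the gap just above $\theta_h$. We will bound
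$$\Delta_h(z)=e^{X}\sum_{j=0}^NP_j(\Phi_J)(z)\,E_h^{(j)}(z)$$
from above and from below on the line $\im z=-\theta_h$, where $X$ is positive.

\smallskip
{\em Upper bound.} The other functions of the family may have poles $\omega$ with $\im\omega=\theta_h$. The jump at such a pole carries the exponential $e^{-\nu X}$ with $\nu=e^{\gamma\re\omega}>0$. Write the relation $P=0$ for the gap just below $\theta_h$, and expand it in all the jumps. This gives a finite sum
$$\sum_{\nu\ge0}e^{-\nu X}H_\nu(z)=0 .$$
By (\ref{Jump}), each $H_\nu$ is analytic and grows at most exponentially in a right half-strip of $\Sigma_J\cap\{|\im z+\theta_h|<2\ell\}$ which contains our line and has width larger than $2\ell$. The first non-zero $H_\nu$ would be negligible on the line, so all the $H_\nu$ vanish by Lemma \ref{Watson}.

Now $H_1$ is the sum of $\Delta_h$ and of terms which do not contain $E_h$. These terms involve only the jumps at poles of bounded order, and a bounded number of factors and derivatives. Hence there is $M_0$, {\em independent of $h$}, such that for each $h$
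\begin{equation}\label{Upper}
\Delta_h(z)=O(e^{M_0\re z}).
\end{equation}

\smallskip
{\em Lower bound.} Let $\hat P_j$ be the expansion of $P_j(\Phi_J)$ given by Lemma \ref{Formal}. It does not depend on $h$, and by (\ref{Min}) the $\hat P_j$ are not all zero. With $D=d/dz$, consider the formal operator
$$\sum_{j=0}^N\hat P_j\,(D-\gamma\xi e^{\gamma z})^j=\sum_{\lambda,i}z^ie^{-\lambda z}\chi_{\lambda,i}(\xi,D).$$
The $\chi_{\lambda,i}$ are polynomials. The exponents $\lambda$ form a locally finite set which is bounded below, and finitely many $i$ occur for each of them. For every fixed $\xi$ this operator is non-zero, since its leading coefficient is the last non-zero $\hat P_j$. So there is a dominant monomial $z^ie^{-\lambda z}$ among those with $\chi_{\lambda,i}(\xi,\cdot)\not\equiv0$. For $\xi=\xi_h$ and this monomial, (\ref{Eh}) gives
\begin{equation}\label{Lower}
\Delta_h(z)=Cz^ie^{(\beta_h-\lambda)z}\big(\chi_{\lambda,i}(\xi_h,\beta_h)+o(1)\big).
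\end{equation}
We claim that along a subsequence, $(\lambda,i)$ is constant and $\chi_{\lambda,i}(\xi_h,\beta_h)\neq0$. This is clear if $\xi_h$ takes some value infinitely often, because $\beta_h\to\infty$. Otherwise $\xi_h$ takes infinitely many values. With $\xi$ an indeterminate, the dominant monomial comes from the terms $\hat P_j(-\gamma\xi e^{\gamma z})^j$ only, so its coefficient is a non-zero polynomial in $\xi$ alone. It vanishes for finitely many values of $\xi$, and the claim holds again.

Along this subsequence, (\ref{Upper}) and (\ref{Lower}) give $\beta_h\le\lambda+M_0$. This is absurd, and Part (a) is proved. \qed

\subsection{The Cauchy case}

Weights are differentially algebraic, so reducible means differentially algebraic when $\a=1$. By (\ref{Fact}) and Proposition \ref{Core}, we must decide whether $u=g'/g$ has this property.

Suppose that $p=m/m'$ is rational. Differentiate (\ref{logg}) and write $\sin(\pi ds)$ with two exponentials. Since the denominator has period $2m'$, the residues form finitely many geometric series, and
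$$u(w)=R_1(e^{w/m})+w\,R_2(e^{w/m})$$
with rational functions $R_1$ and $R_2$. So $g$ is differentially algebraic. An equivalent formula is in \cite[Lemma 1]{K1}.

Suppose that $p$ is irrational. We follow H\"older's classical argument for the Gamma function. Let $\tau$ be the shift $w\mapsto w+2\pi\ii$, which acts on $\zeta=e^{\delta w}$ as an irrational rotation. By (\ref{Shift}), $v=\tau u-u$ is a rational function of $\zeta$ with two simple poles $\zeta_\pm=-e^{-\ii\pi\delta(1\pm d)}$. They lie in different orbits of $\tau$, because $d\notin\ZZ+p\ZZ$.

Assume that $P(u,\ldots,u^{(N)})=0$ for some non-zero $P\in\CC(\zeta)[y_0,\ldots,y_N]$. Choose $P$ monic, with the smallest leading monomial for the graded lexicographic order, and let $n\ge1$ be its degree. The polynomial
$$(\tau P)(y_0+v,\ldots,y_N+v^{(N)})-P(y_0,\ldots,y_N)$$
also vanishes at $u$ and contains only smaller monomials, so it is zero. In degree $n$, this shows that the top homogeneous part of $P$ has $\tau$-invariant, hence constant, coefficients. In degree $n-1$, the coefficient of a suitable monomial then gives
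$$\sum_{j=0}^Nc_j\,v^{(j)}=b-\tau b,$$
with $b\in\CC(\zeta)$ and constants $c_j$ which are not all zero. The left-hand side has exactly one pole in the orbit of $\zeta_+$. The right-hand side has none or at least two, as is seen from the first and the last pole of $b$ in this orbit. This contradiction proves Part (b). \qed

\section{Proof of the Corollaries}

\subsection{Proof of Corollary \ref{Refl}}

Condition (\ref{Doney}) is symmetric in $\rho$ and $\hr$, and it holds for all one-sided processes. So the Theorem applies to $S^{-\a}\slaw\cA(\a,\hr,0)$, whose density is not reducible. Since powers are differentially algebraic, it suffices to check that each $h(cx)$ becomes an elementary mixture in the variable $t=x^{-\a}$, up to a factor $Ct^a$. For the suprema in a Doney class, this is Part (a) of the Theorem.

Let $X_r$ be a strictly $\a$-stable variable with positivity parameter $r$, conditioned to be positive. By \cite[Section 2.6]{Z},
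$$\esp[X_r^s]=B^s\,\frac{\sin(\pi rs)}{r\sin(\pi s)}\,\frac{\Gamma(1-s/\a)}{\Gamma(1-s)}\cdot$$
For $r_0=\min(1,1/\a)$ one has $X_{r_0}^{-\a}\slaw\cA_0$, and jumps of both signs force $0<r<r_0$. The classical formula
\begin{equation}\label{Cosh}
\int_\RR\frac{e^{sw}\,dw}{\cosh(w/r_0)+\cos(\pi r/r_0)}=C\,\frac{\sin(\pi rs)}{\sin(\pi r_0s)},\qquad0<r<r_0,
\end{equation}
shows that $X_r\slaw X_{r_0}\times e^W$, where the density of $W$ is a multiple of a weight evaluated at $e^w$. This completes the proof. \qed

\subsection{Proof of Corollary \ref{Class}}

Here $p=\a$. The case $\a=1$ follows from Part (b) of the Theorem, and Part (a) excludes the other processes which are in no Doney class. For $\a=m/n$, Condition (\ref{Doney}) means $m\rho\in\ZZ$. It remains to study the Doney classes.

\subsubsection{The case where $\a$ is rational}

Let $M(s)=\esp[T^s]$. From (\ref{LS}), (\ref{FE}), (\ref{Mel}) and the reflection formula, $M$ is meromorphic and
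$$\frac{M(s)}{M(s-1)}=Cs\,\frac{\Gamma(1+\a(s-1))}{\Gamma(1+\a s)}\,\frac{\sin\pi\a(s-1)}{\sin\pi\a(s-\hr)}\cdot$$
Multiply $n$ consecutive ratios. The Gamma factors telescope to a rational function. The sines cancel up to a sign, because $\a\hr\in n^{-1}\ZZ$. Hence $Q_1(s)M(s+n)=Q_2(s)M(s)$ for some non-zero polynomials, which we may choose so that both sides have no pole for $-n\le\re s\le0$. They decay exponentially in this vertical strip by Lemma \ref{Kernel} (a). With $f$ the density of $T$, $y=tf$ and $D=t\,d/dt$, Mellin inversion gives the linear equation
$$t^n\,Q_1(-D-n)\,y=Q_2(-D)\,y .$$

\subsubsection{The case where $\a$ is irrational}

Suppose that the density of $T$ is differentially algebraic. We first show that the kernel $k$ attached to (\ref{Fact}) is so too. This is obvious if $\kappa=0$. If $\kappa>0$, apply Lemma \ref{Transfer} to the single function $\varphi^0$. The functions $\varphi^0_J$ on both sides of the simple pole $\ii\pi\kappa$ are differentially algebraic, and so is their difference $Ck(z+\ii\pi\kappa)$.

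Let $\beta=\min(\a,1/\a)$. Since $\cA_0$ is a power of a positive $\beta$-stable variable, after an affine change of variable we may assume that $k$ is the density of the logarithm of the Mittag-Leffler variable with index $\beta$. This variable has moments $\Gamma(1+s)/\Gamma(1+\beta s)$ and is distributed as a multiple of $\TT(1,1/\beta,1/\beta-1)$, see \cite{LS}. So Paragraph \ref{Move} applies to it, up to a translation, with $\gamma=1/(1-\beta)$. Introduce the entire functions
$$V_r(z)=\sum_{n\ge1}(-1)^{n-1}\frac{\Gamma(1+\beta n)}{n!}\,\sin(\pi rn)\,e^{nz}.$$
For $0<r\le\beta$, Mellin inversion and the residue theorem show that
$$\int_\RR e^{sz}V_r(z)\,dz=\sin(\pi rs)\,\Gamma(s)\Gamma(1-\beta s),\qquad-1<\re s<1/\beta .$$
In particular $V_\beta=\pi\beta k$. For every integer $j\ge1$,
$$V_{j\beta}(z)=\sum_{l=0}^{j-1}V_\beta\big(z+\ii\pi\beta(j-1-2l)\big)$$
is thus differentially algebraic. As $\beta$ is irrational, we can choose $j$ such that $j\beta$ is congruent modulo $2$ to some $r\in(0,\beta)$. Then $V_r=V_{j\beta}$. By (\ref{Cosh}), $V_r=\varphi_J$, where $J$ is the gap containing $0$ and
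$$\varphi(w)=\frac{C}{\cosh(w/\beta)+\cos(\pi r/\beta)}\cdot$$
This function is regular, with exponents in $\beta^{-1}\NN$ and constant coefficients $\varphi_\lambda$. It has a simple pole at $\omega=\ii\pi(\beta-r)$, whose jump we call $E$.

Take $P$ as in (\ref{Min}) for the family reduced to $\varphi$, and subtract the relations on both sides of $\omega$. We find that
$$\sum_{j=0}^NP_j(\varphi_J)\,E^{(j)}/E$$
is negligible on the line $\im z=-\im\omega$. By Lemma \ref{Formal} and (\ref{Der}), each term is either identically zero or equivalent to $C\exp((j\gamma-n_j/\beta)z)$ with $n_j\in\NN$, and at least one term is non-zero. These exponents are distinct because $\beta\gamma=\beta/(1-\beta)$ is irrational. So one term dominates and the sum is not negligible, a contradiction.

Finally, the criterion for $S$ follows from $S^{-\a}\slaw\cA(\a,\hr,0)$. \qed

\section{Further remarks}

\subsection{Darling's formula}

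For $\a=1$, (\ref{Fact}) and Proposition \ref{Core} give the density of $\cA$ for every $\rho$ and every $q>-1$. For $q=0$ and $\rho=1/2$ this must be Darling's density, and the general formula provides the asymmetric extension suggested in Section 4.2 of \cite{LS}. The proof above also explains why the Cauchy case stands alone. When $p$ is rational, the poles of $g$ of unbounded order are created by the factor $w$ in $g'/g$, and a first order equation accommodates them. As soon as $\a\neq1$, the kernel $k$ turns them into infinitely many incompatible behaviours at infinity.

\subsection{The spectrally negative case}

Here $\kappa=2-\a$, and for $1<\a<2$ the density of $\cA$ is reducible if and only if $\a\in\ZZ+(\a+q)\ZZ$. This holds for $q\in\NN$, in accordance with the factorization by Cauchy-type variables stated in Section 4.3 of \cite{LS}. It fails for instance when $\a=3/2$ and $q=1/2$.

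\subsection{What is not covered}

The field $\FF$ is generated by mixtures with a density. We have not adjoined $f_0$ itself, nor arbitrary Fox $H$-functions, and Lemma \ref{Transfer} does not apply to them as it stands. When $\a\ne1$, $q\neq0$ and $\kappa\in\ZZ+p\ZZ$, we do not decide whether the density of $\cA$ is differentially algebraic over $\CC$. The argument of Paragraph 3.2.2 shows that $f_0$ would then have to be so, and it would be interesting to know which infinite Beta products have this property. Last, we have not treated the range $q<-\a$.

\begin{thebibliography}{99}

\bibitem{BDP} V.~Bernyk, R.~C.~Dalang and G.~Peskir. The law of the supremum of a stable L\'evy process with no negative jumps. {\em Ann. Probab.} {\bf 36}, 1777--1789, 2008.

\bibitem{Bi} N.~H.~Bingham. Maxima of sums of random variables and suprema of stable processes. {\em Z. Wahrsch. verw. Gebiete} {\bf 26}, 273--296, 1973.

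\bibitem{BEFHR} M.~Bousquet-M\'elou, A.~Elvey Price, S.~Franceschi, C.~Hardouin and K.~Raschel. On the stationary distribution of reflected Brownian motion in a wedge: differential properties. arXiv:2101.01562.

\bibitem{Da} D.~A.~Darling. The maximum of sums of stable random variables. {\em Trans. Amer. Math. Soc.} {\bf 83}, 164--169, 1956.

\bibitem{Do} R.~A.~Doney. On Wiener-Hopf factorisation and the distribution of extrema for certain stable processes. {\em Ann. Probab.} {\bf 15}, 1352--1362, 1987.

\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F.~Singer. On the nature of the generating series of walks in the quarter plane. {\em Invent. Math.} {\bf 213}, 139--203, 2018.

\bibitem{FKV} L.~D.~Faddeev, R.~M.~Kashaev and A.~Yu.~Volkov. Strongly coupled quantum discrete Liouville theory I. {\em Comm. Math. Phys.} {\bf 219}, 199--219, 2001.

\bibitem{GJ} P.~Graczyk and T.~Jakubowski. On exit time of stable processes. {\em Stochastic Process. Appl.} {\bf 122}, 31--41, 2012.

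\bibitem{HK} F.~Hubalek and A.~Kuznetsov. A convergent series representation for the density of the supremum of a stable process. {\em Electron. Commun. Probab.} {\bf 16}, 84--95, 2011.

\bibitem{K1} A.~Kuznetsov. On extrema of stable processes. {\em Ann. Probab.} {\bf 39}, 1027--1060, 2011.

\bibitem{K2} A.~Kuznetsov. On the density of the supremum of a stable process. {\em Stochastic Process. Appl.} {\bf 123}, 986--1003, 2013.

\bibitem{KK} A.~Kuznetsov and M.~Kwa\'snicki. Spectral analysis of stable processes on the positive half-line. {\em Electron. J. Probab.} {\bf 23}, 2018. arXiv:1509.06435.

\bibitem{KP} A.~Kuznetsov and J.~C.~Pardo. Fluctuations of stable processes and exponential functionals of hypergeometric L\'evy processes. {\em Acta Appl. Math.} {\bf 123}, 113--139, 2013.

\bibitem{LS} J.~Letemplier and T.~Simon. On the law of homogeneous stable functionals. {\em ESAIM Probab. Stat.} {\bf 23}, 2019. Section numbers refer to the arXiv version of October 2015.

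\bibitem{Pa} {\em Pattern-avoiding permutations and differential transcendence.} Preprint, arXiv:2612.26140, 2026.

\bibitem{Sa} D.~Sauzin. Introduction to 1-summability and resurgence. arXiv:1405.0356.

\bibitem{Z} V.~M.~Zolotarev. {\em One-dimensional stable distributions.} American Mathematical Society, Providence, 1986.

\end{thebibliography}

\end{document}
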